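\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf Sharp conditions for the asymptotic stability of the\\
Rock-Scissors-Paper-Lizard-Spock network and of other axial networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the heteroclinic network of the Rock-Scissors-Paper-Lizard-Spock game, with expanding eigenvalues $e_A,e_B$ and contracting eigenvalues $-c_A,-c_B$.
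We show that it is asymptotically stable if $c_A+c_B>e_A+e_B$ and $c_A^2c_B>e_A^2e_B$, and unstable if either inequality is reversed.
The two strict inequalities are necessary and sufficient outside an explicit part of the hyperplane $c_A+c_B=e_A+e_B$, in particular whenever $e_B\le e_A$. On an open subset of that part the network is asymptotically stable in spite of the equality.
We also obtain a necessary and sufficient condition for the asymptotic stability of any clean network with nodes on the coordinate axes of $\R^n$, provided certain determinants of eigenvalues do not vanish. It needs no permutation symmetry and allows unstable manifolds of any dimension.
\end{abstract}

\section{Introduction}

In the game of Rock-Scissors-Paper-Lizard-Spock (RSPLS) each of five actions, or species, defeats two of the others. The associated Lotka-Volterra system has five single-species equilibria, whose 2-dimensional unstable manifolds form a heteroclinic network. In the cyclically symmetric model of Postlethwaite and Rucklidge \cite{PR}, the non-radial eigenvalues at every node are $e_A,e_B>0$ and $-c_A,-c_B<0$. Trajectories may approach the network along arbitrarily long periodic itineraries or, according to simulations, along irregular ones. This makes it hard to decide by means of return maps whether the whole network is asymptotically stable.

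The available conditions are sufficient ones. Afraimovich {\em et al.} \cite{AMY} prove asymptotic stability for a family of Lotka-Volterra networks that includes RSPLS. Besides a geometric hypothesis, they ask that at each node every negative eigenvalue exceed every positive one in modulus. Podvigina {\em et al.} \cite{PCL} give conditions for ac-networks, which have nodes on the axes and unstable manifolds of dimension at most two, but RSPLS does not meet them. Castro {\em et al.} \cite[Proposition 4.2]{CFGL} adapt the argument of \cite{AMY} and show that the RSPLS network is asymptotically stable if
\begin{equation}\label{eq:old}
0<e_B<e_A<\min\{c_A,c_B\}\quad\text{and}\quad e_A\le 1 .
\end{equation}
They also study the stability indices of its elementary cycles. On the other hand, the network is observed in \cite{PR} to be strongly attracting at many parameter values with $\min\{c_A,c_B\}<\max\{e_A,e_B\}$.

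We show that the interior of the set of parameters for which the network is asymptotically stable is given exactly by
\begin{equation}\label{eq:new}
c_A+c_B>e_A+e_B\quad\text{and}\quad c_A^2c_B>e_A^2e_B .
\end{equation}
We then examine the boundary of this region. Outside the set
\begin{equation}\label{eq:R}
\cR=\{c_A+c_B=e_A+e_B,\ \ e_A<c_A\le e_B\},
\end{equation}
condition \eqref{eq:new} is necessary as well as sufficient. This settles the problem for $e_B\le e_A$, a range that includes \eqref{eq:old} and the values $e_A=1$, $e_B=0.8$ of \cite{PR}. The exception cannot be removed, since the network is asymptotically stable on an explicit open part of $\cR$. We do not decide the rest of $\cR$.

Condition \eqref{eq:new} comes from a general result, Theorem~\ref{th:general}, which covers the networks of \cite{AMY} and all ac-networks. It states that a clean axial network is generically asymptotically stable if and only if no principal submatrix of its matrix of eigenvalues has a non-negative inverse.

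The closest precedent for our method is the work of Hofbauer \cite{H}, see also \cite[Chapter 17]{HS}. He introduced this matrix and used average Lyapunov functions to obtain one sufficient condition for a network in the boundary of the state space to be repelling, and another for it to be asymptotically stable once it is so within the boundary. Networks with four species are studied by Brannath \cite{B}. We use the dual form of Hofbauer's inequalities, in terms of invariant measures, as is customary in the theory of permanence \cite{S}. Our contribution is to apply them in all coordinate subspaces, to treat the subspaces that contain only expanding directions of a node, where they give no contraction, and to show that the resulting alternatives are generically exhaustive.

Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:network} shows that the network exists for all parameter values. The general criterion and condition \eqref{eq:new} are proved in Section~\ref{sec:stability}. Section~\ref{sec:resonance} deals with the case $c_A+c_B=e_A+e_B$, with one proof left to the appendix. Section~\ref{sec:conclusion} contains final comments.

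\section{Background and notation}\label{sec:background}

Consider the ODE
\begin{equation}\label{eq:ODE}
\dot x_i=x_if_i(x),\qquad i=1,\dots,n,
\end{equation}
in the non-negative orthant $\R^n_+$, with $f$ of class $C^1$. Lotka-Volterra systems and smooth $\Z_2^n$-equivariant systems have this form. The {\em support} of a vector is the set of indices of its non-zero entries. It is constant along trajectories. Inequalities between vectors or matrices hold entry by entry, and $\one=(1,\dots,1)^{\rm T}$.

Let $K$ be a compact invariant set and $B_\epsilon(K)$ its closed $\epsilon$-neighbourhood in the state space. The set $K$ is {\em Lyapunov stable} if, for each $\epsilon>0$, all forward trajectories starting close enough to $K$ remain in $B_\epsilon(K)$. It is {\em asymptotically stable} (a.s.) if, in addition, all trajectories starting close enough converge to $K$. It is {\em completely unstable} if, for some $\epsilon>0$, the points whose trajectories converge to $K$ without leaving $B_\epsilon(K)$ form a set of measure zero. For an equilibrium $\xi$ we write $W^u(\xi)$ for the set of points of the state space, $\xi$ included, that tend to $\xi$ as $t\to-\infty$.

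\begin{definition}
Let $\xi_1,\dots,\xi_m$, $m\le n$, be hyperbolic equilibria of \eqref{eq:ODE} such that $\xi_j$ lies on the positive $x_j$-axis and its radial eigenvalue (the one along the axis) is negative. If $\Sigma=\bigcup_{j=1}^mW^u(\xi_j)$ is compact, we call it a {\em clean axial network} with nodes $\xi_1,\dots,\xi_m$.
\end{definition}

A compact heteroclinic network that does not contain the unstable manifolds of its nodes is never a.s.\ \cite[Section 2.3]{PCL}, so cleanness is the natural assumption here.

The non-radial eigenvalues at $\xi_j$ are $\lambda_{ij}=f_i(\xi_j)\neq0$, $i\ne j$. We put $\lambda_{jj}=f_j(\xi_j)=0$ and $\Lambda=(\lambda_{ij})_{i,j\le m}$. The principal submatrix with indices in $J\subset\{1,\dots,m\}$ is denoted by $\Lambda_J$.

\begin{definition}
A set $J\subset\{1,\dots,m\}$ with at least two elements is
\begin{itemize}
\item {\em growing} if $\Lambda_J\mu>0$ for some $\mu>0$;
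\item {\em resonant} if $\Lambda_J\mu=0$ for some $\mu>0$;
\item {\em weakly growing} if $\Lambda_J\mu\ge0$ for some $\mu>0$.
\end{itemize}
\end{definition}

The next two lemmas are standard. We use them for flows on $\R^n_+$ and on a simplex. Backward trajectories are always understood to be defined for all $t\le0$.

\begin{lemma}\label{lem:backward}
If a compact invariant set $K$ is not a.s., then every $B_\epsilon(K)$ contains a backward trajectory disjoint from $K$.
\end{lemma}

\begin{proof}
If $K$ is Lyapunov stable, some forward trajectory in $B_\epsilon(K)$ does not converge to $K$, and we take the trajectory of one of its $\omega$-limit points outside $K$. Otherwise there are $\epsilon'\in(0,\epsilon]$ and trajectories, starting ever closer to $K$, that first reach distance $\epsilon'$ from $K$ at times $t_k$. Since $K$ is invariant, $t_k\to\infty$. We take the trajectory of an accumulation point of their positions at the times $t_k$.
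\end{proof}

\begin{lemma}\label{lem:average}
Let $K$ be a compact invariant set in which every trajectory tends to one of the equilibria $\xi_1,\dots,\xi_m$ as $t\to-\infty$. Let $x^k$ be trajectory segments of duration $T_k\to\infty$ contained in $B_{\epsilon_k}(K)$, where $\epsilon_k\to0$. Then there is $\mu\ge0$ with $\sum_j\mu_j=1$ such that, along a subsequence,
\[
\frac1{T_k}\int g(x^k(t))\,dt\longrightarrow\sum_{j=1}^m\mu_j\,g(\xi_j)\qquad\text{for every continuous }g .
\]
\end{lemma}

\begin{proof}
The time averages define probability measures on a fixed compact set. A weak limit of these is invariant and supported in $K$. By the Poincar\'e recurrence theorem for the reversed flow, it is concentrated on $\{\xi_1,\dots,\xi_m\}$.
\end{proof}

\section{The RSPLS network}\label{sec:network}

We begin with the general Lotka-Volterra system
\begin{equation}\label{eq:LV}
\dot x_i=x_i\Big(\tau_i-\sum_{j=1}^n\rho_{ij}x_j\Big),\qquad \tau_i>0,\quad\rho_{ii}=1 .
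\end{equation}
The non-zero coordinate of $\xi_j$ is $\tau_j$, and $\lambda_{ij}=\tau_i-\rho_{ij}\tau_j$. With $v_j=x_j/\tau_j$ we have
\begin{equation}\label{eq:v}
\frac{f_i(x)}{\tau_i}=1-\sum_jv_j+\sum_j\frac{\lambda_{ij}}{\tau_i}v_j .
\end{equation}
We call a set of indices {\em transitive} if it can be ordered as $i_1,\dots,i_r$ with $\lambda_{i_ai_b}>0>\lambda_{i_bi_a}$ whenever $a>b$. A transitive set with three elements corresponds to a $\Delta$-clique in the graph of the network.

\begin{lemma}\label{lem:clean}
In \eqref{eq:LV} let all $\rho_{ij}\ge0$. Suppose that for each $j\le m$ the equilibrium $\xi_j$ is hyperbolic and $U_j=\{j\}\cup\{i:\lambda_{ij}>0\}$ is a transitive subset of $\{1,\dots,m\}$. Then $\Sigma=\bigcup_{j\le m}W^u(\xi_j)$ is a clean axial network.
\end{lemma}

\begin{proof}
For small $\epsilon>0$ the set $D=\{x\in\R^n_+: x_i\le2\tau_i\text{ for all }i,\ \sum_ix_i\ge\epsilon\}$ is a compact forward invariant neighbourhood of the nodes. Let $K$ consist of the points with support in some $U_j$ and backward trajectory in $D$. Then $K$ is compact and contains $\Sigma$. We show that $K\subset\Sigma$.

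Take a trajectory in $K$ and order its support as $i_1,\dots,i_r$ according to transitivity. Let $a\ge2$ and assume that $x_{i_b}\to0$ as $t\to-\infty$ for all $b>a$. For $k=i_a$ and $i=i_1$, equation \eqref{eq:v} gives
\[
\frac d{dt}\Big(\frac{\ln x_k}{\tau_k}-\frac{\ln x_i}{\tau_i}\Big)=\sum_j\Big(\frac{\lambda_{kj}}{\tau_k}-\frac{\lambda_{ij}}{\tau_i}\Big)v_j .
\]
The coefficients of $v_{i_1},\dots,v_{i_a}$ are positive, so the derivative exceeds a positive constant for all sufficiently negative $t$. Hence $x_k\to0$ as $t\to-\infty$. By downward induction on $a$, the $\alpha$-limit set is a compact invariant subset of the positive $x_{i_1}$-axis, and so equals $\{\xi_{i_1}\}$.
\end{proof}

The lemma applies to the networks of \cite{AMY}, where $U_j=\{j,j+1,j+2\}$ (mod $m$), for every $m\ge5$ and under the sign conditions alone. For $m=5$ this is RSPLS with arbitrary rates.

The symmetric RSPLS model of \cite{PR} is
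\begin{equation}\label{eq:RSPLS}
\dot x_i=x_i\big(1-X+(\Lambda x)_i\big),\qquad
\Lambda=\begin{bmatrix}
0&-c_A&e_B&-c_B&e_A\\
e_A&0&-c_A&e_B&-c_B\\
-c_B&e_A&0&-c_A&e_B\\
e_B&-c_B&e_A&0&-c_A\\
-c_A&e_B&-c_B&e_A&0
\end{bmatrix},
\end{equation}
where $X=x_1+\dots+x_5$ and indices are taken mod $5$. We allow all $c_A,c_B,e_A,e_B>0$, so that some $\rho_{ij}$ may be negative. Set $u=x/X$ and divide the vector field by $X$. Denoting derivatives in the new time by a prime, we obtain
\begin{align}
u_i'&=u_i\big((\Lambda u)_i-q(u)\big),\label{eq:rep}\\
X'&=1-\big(1-q(u)\big)X,\label{eq:radial}
\end{align}
where
\[
q(u)=u^{\rm T}\Lambda u=(e_A-c_A)Q_A+(e_B-c_B)Q_B,\quad Q_A=\sum_iu_iu_{i+1},\quad Q_B=\sum_iu_iu_{i+2}.
\]
Equation \eqref{eq:rep} is the replicator equation on the simplex with vertices $\xi_1,\dots,\xi_5$. Let $\cM$ be the union of the five closed triangles with vertices $\xi_j,\xi_{j+3},\xi_{j+1}$.

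\begin{lemma}\label{lem:simplex}
For all positive parameter values, the RSPLS network $\Sigma=\bigcup_jW^u(\xi_j)$ of \eqref{eq:RSPLS} is a clean axial network, and $x\mapsto u$ maps it homeomorphically onto $\cM$. If $\Sigma$ is Lyapunov stable, or a.s., then so is $\cM$ for \eqref{eq:rep}.
\end{lemma}

\begin{proof}
The set $U_j=\{j,j+3,j+1\}$ is transitive and $(\ln(u_k/u_i))'=(\Lambda u)_k-(\Lambda u)_i$. As in Lemma~\ref{lem:clean}, every trajectory in $\cM$ tends to a vertex in backward time and, on reversing the order, in forward time. Thus $\cM$ is the union of the unstable manifolds of the vertices for \eqref{eq:rep}.

Since $q$ vanishes at the vertices, Lemma~\ref{lem:average} provides a constant $C$ such that $\int_t^0q\le C+|t|/2$ for all $t\le0$ and all trajectories in $\cM$. Therefore
\[
\chi(u(0))=\int_{-\infty}^0\exp\Big(t+\int_t^0q(u(r))\,dr\Big)dt
\]
defines a positive continuous function on $\cM$, equal to $1$ at the vertices. Over a trajectory in $\cM$, the function $\chi(u(t))$ solves the linear equation \eqref{eq:radial}, and all other solutions are unbounded as $t\to-\infty$. Hence $\Sigma=\{\chi(u)u:u\in\cM\}$, which proves the first statement. The second holds because points near $\Sigma$ project to points near $\cM$, and a point $u$ near $\bar u\in\cM$ is the projection of the point $\chi(\bar u)u$ near $\Sigma$.
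\end{proof}

\section{Stability of the network}\label{sec:stability}

\subsection{Clean axial networks}

In this subsection $\Sigma$ is any clean axial network of \eqref{eq:ODE}. Part (a) of the next lemma is a known property of almost semimonotone matrices \cite{TW}, applied to $-\Lambda_J$. We include its short proof.

\begin{lemma}\label{lem:matrix}
\begin{enumerate}
\item[(a)] If $J$ is minimal among growing sets, then $\Lambda_J$ is invertible and $\Lambda_J^{-1}\ge0$.
\item[(b)] Every weakly growing set contains a growing set or a resonant set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The convex set $P=\{v:\Lambda_Jv>0\}$ meets the open positive orthant. It does not meet the boundary of the orthant: the support of such a point would have at least two elements, because the diagonal of $\Lambda$ is zero, and would be a smaller growing set. So $P$ lies in the open orthant and contains no line. Since $P+\ker\Lambda_J=P$, the kernel is trivial. Finally, $\Lambda_J^{-1}$ maps positive vectors into $P$, hence to positive vectors.

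(b) We may take $J$ minimal among weakly growing sets, with $\mu>0$ and $\Lambda_J\mu\ge0$. If $\Lambda_J\mu=0$ then $J$ is resonant. If $\Lambda_J$ is invertible then $\mu+\epsilon\Lambda_J^{-1}\one$, for small $\epsilon>0$, shows that $J$ is growing. In the remaining case, move $\mu$ along the kernel up to a point $\tilde\mu$ on the boundary of the orthant. The vector $\Lambda_J\tilde\mu=\Lambda_J\mu$ is non-negative and non-zero, so by minimality the support of $\tilde\mu$ is a single index $j$. Thus $\lambda_{ij}>0$ for all $i\in J\setminus\{j\}$. Since $(\Lambda_J\mu)_j\ge0$, one of these $i$ also has $\lambda_{ji}>0$, and then $\{i,j\}$ is growing.
\end{proof}

\begin{lemma}\label{lem:core}
If $\Sigma$ is not a.s., then there is a set $I\subset\{1,\dots,n\}$, containing a weakly growing set, such that every neighbourhood of $\Sigma$ contains a backward trajectory with support $I$.
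\end{lemma}

\begin{proof}
By Lemma~\ref{lem:backward} there are backward trajectories $x^k$ in $B_{1/k}(\Sigma)\setminus\Sigma$. Passing to a subsequence, we may assume they have the same support $I$. Their coordinates are bounded by some $C$, so for $i\in I$
\[
\frac1T\int_{-T}^0f_i(x^k(t))\,dt=\frac{\ln x_i^k(0)-\ln x_i^k(-T)}T\ge\frac{\ln x_i^k(0)-\ln C}{T}.
\]
Choose $T=T_k\ge k$ so that the right-hand side is at least $-1/k$ for all $i\in I$. Lemma~\ref{lem:average} gives a probability vector $\mu$ with
\[
\sum_j\lambda_{ij}\mu_j\ge0\qquad\text{for all }i\in I .
\]
The support $J$ of $\mu$ is contained in $I$, as we see by taking $g=x_j$ for $j\notin I$. If $J$ has at least two elements it is weakly growing. It remains to exclude $J=\{j\}$.

In that case $\lambda_{ij}>0$ for all $i\in I\setminus\{j\}$, and taking $g=|x-\xi_j|$ we find points $p^k$ on $x^k$ with $p^k\to\xi_j$. Let $V$ be the set of points with support in $I$ and $\|x-\xi_j\|_\infty\le r$. For small $r$ we have $f_i>0$ on $V$ for $i\in I\setminus\{j\}$ and, by hyperbolicity, every backward trajectory contained in $V$ lies in $W^u(\xi_j)$. Since $p^k\notin\Sigma$, its backward trajectory leaves $V$. Until it does so, the coordinates other than $x_j$ are bounded by their values at $p^k$, which tend to zero. The exit points therefore accumulate at a point of the $x_j$-axis at distance $r$ from $\xi_j$. This point is in $\Sigma$, because the exit points are in $B_{1/k}(\Sigma)$. But the axis is invariant and the radial eigenvalue is negative, so $\Sigma$ meets the axis only at $\xi_j$. This is a contradiction.
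\end{proof}

\begin{theorem}\label{th:general}
Let $\Sigma$ be a clean axial network of \eqref{eq:ODE}.
\begin{enumerate}
\item[(a)] If no set is growing or resonant, then $\Sigma$ is asymptotically stable.
\item[(b)] If some set is growing, then $\Sigma$ is not Lyapunov stable.
\end{enumerate}
In particular, suppose that the principal minors of $\Lambda$ of order at least two are non-zero. Then $\Sigma$ is asymptotically stable if and only if no principal submatrix of $\Lambda$ has a non-negative inverse.
\end{theorem}

\begin{proof}
Statement (a) follows from Lemmas~\ref{lem:core} and~\ref{lem:matrix}(b).

For (b), let $J$ be a minimal growing set. Points with support $J$ accumulate on the nodes $\xi_j$, $j\in J$. If $\Sigma$ were Lyapunov stable, each $B_{1/k}(\Sigma)$ would contain a forward trajectory $x^k$ with support $J$. For $i\in J$ and large $T_k\ge k$ we would have
\[
\frac1{T_k}\int_0^{T_k}f_i(x^k(t))\,dt\le\frac{\ln C-\ln x_i^k(0)}{T_k}\le\frac1k .
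\]
Lemma~\ref{lem:average} then gives a probability vector $\mu$ on $J$ with $\Lambda_J\mu\le0$. By Lemma~\ref{lem:matrix}(a) this implies $\mu\le0$, which is absurd.

If the minors are non-zero there are no resonant sets. By Lemma~\ref{lem:matrix}(a) a growing set yields a submatrix with non-negative inverse. Conversely, if $\Lambda_J^{-1}\ge0$ then $\mu=\Lambda_J^{-1}\one>0$ shows that $J$ is growing.
\end{proof}

\begin{corollary}\label{cor:pairs}
If there are $d_1,\dots,d_m>0$ with $\lambda_{ij}d_j+\lambda_{ji}d_i<0$ for all $i\ne j$, then $\Sigma$ is a.s.
\end{corollary}

\begin{proof}
No set $J$ is weakly growing, since for $\mu>0$
\[
\sum_{i\in J}\frac{\mu_i}{d_i}(\Lambda_J\mu)_i=\sum_{i<j}\frac{\mu_i\mu_j}{d_id_j}\,(\lambda_{ij}d_j+\lambda_{ji}d_i)<0 .\qedhere
\]
\end{proof}

This special case already contains the earlier conditions. In the networks of \cite{AMY} with $m\ge5$, the eigenvalues $\lambda_{ij}$ and $\lambda_{ji}$ are never both positive. Their hypothesis lets us choose $1/d_j$ above the positive eigenvalues at $\xi_j$ and below the moduli of the negative ones. For \eqref{eq:RSPLS}, the choice $d_j=1$ only requires $c_A>e_A$ and $c_B>e_B$, which is weaker than \eqref{eq:old}.

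For competitive Lotka-Volterra systems the criterion can be read from the position of the other equilibria with respect to the hyperplane through the nodes, as is classical for three species.

\begin{corollary}\label{cor:LV}
Let $\Sigma$ be a clean axial network of \eqref{eq:LV} with all $\rho_{ij}\ge0$, for instance one given by Lemma~\ref{lem:clean}. Consider the equilibria whose support lies in $\{1,\dots,m\}$ and has at least two elements. If all of them satisfy $\sum_jx_j/\tau_j<1$, then $\Sigma$ is a.s. If one of them satisfies $\sum_jx_j/\tau_j>1$, then $\Sigma$ is not Lyapunov stable.
\end{corollary}

\begin{proof}
Write $\tau_J=(\tau_i)_{i\in J}$. By \eqref{eq:v}, the equilibria with support $J$ correspond to the solutions $v>0$ of $\Lambda_Jv=(\sum_jv_j-1)\tau_J$. If $\sum_jv_j>1$ then $J$ is growing, which gives the second statement.

A resonant set gives a solution with $\sum_jv_j=1$. If $J$ is a minimal growing set, let $\mu=\Lambda_J^{-1}\tau_J>0$. From $\lambda_{ij}\le\tau_i$ and $\lambda_{ii}=0$ we get $\sum_j\mu_j>1$. Then $v=\mu/(\sum_j\mu_j-1)$ is a solution with $\sum_jv_j>1$. So the first statement follows from Theorem~\ref{th:general}(a).
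\end{proof}

\subsection{The region of stability for RSPLS}

From now on $\Sigma$ is the network of \eqref{eq:RSPLS}. As in \cite{CFGL,PR} we write
\[
\delta_T=\frac{c_A^2c_B}{e_A^2e_B}.
\]
The two inequalities in \eqref{eq:new} come from the sets of five and of three species. The main point of the next lemma is that the sets of four species impose no further restriction.

\begin{lemma}\label{lem:proper}
If $\delta_T>1$ and $c_A+c_B\ge e_A+e_B$, then no proper subset of $\{1,\dots,5\}$ is weakly growing.
\end{lemma}

\begin{proof}
A transitive set $J$ is not weakly growing, because the row of its first element in $\Lambda_J$ is negative off the diagonal. Up to symmetry, this leaves $\{1,2,3\}$ and $\{1,2,3,4\}$. Multiplying $\Lambda$ by a constant we may assume $e_A=1$, and we write $a=c_A$, $c=c_B$, $e=e_B$. The hypotheses are $a^2c>e$ and $a+c\ge1+e$.

For $J=\{1,2,3\}$, the inequality $\Lambda_J\mu\ge0$ reads $e\mu_3\ge a\mu_2$, $\mu_1\ge a\mu_3$, $\mu_2\ge c\mu_1$. The product of these contradicts $a^2c>e$.

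For $J=\{1,2,3,4\}$ it reads
\[
e\mu_3\ge a\mu_2+c\mu_4,\quad \mu_1+e\mu_4\ge a\mu_3,\quad \mu_2\ge c\mu_1+a\mu_4,\quad e\mu_1+\mu_3\ge c\mu_2 .
\]
It follows that
\begin{align*}
e\mu_1+e^2\mu_4&\ge ae\mu_3\ge a^2\mu_2+ac\mu_4\ge a^2c\mu_1+(a^3+ac)\mu_4,\\
\mu_1+e\mu_4&\ge a\mu_3\ge ac\mu_2-ae\mu_1\ge(ac^2-ae)\mu_1+a^2c\mu_4 .
\end{align*}
Since $a^2c>e$ and $\mu>0$, we obtain
\begin{equation}\label{eq:two}
a^3+ac<e^2\qquad\text{and}\qquad ac^2<1+ae .
\end{equation}
Suppose $a\le1$. Then $a^3+ac<e^2<a^4c^2<a^3+a^4e$, so $c<a^3e\le e/a^2$, a contradiction. Suppose $a>1$. Then $r=e-a$ is positive by \eqref{eq:two}, and $c\ge1+r$. Substituting in \eqref{eq:two} gives
\[
a(a^2-a+1)<r^2+ar\qquad\text{and}\qquad a(r^2+r)<a^2-a+1 .
\]
Hence $a^2(r^2+r)<r^2+ar$, which is false for $a>1$.
\end{proof}

\begin{theorem}\label{th:RSPLS}
Let $c_A,c_B,e_A,e_B>0$. The RSPLS network of \eqref{eq:RSPLS} is
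\begin{enumerate}
\item[(a)] asymptotically stable if $c_A+c_B>e_A+e_B$ and $\delta_T>1$;
\item[(b)] completely unstable, and not Lyapunov stable, if $c_A+c_B<e_A+e_B$;
\item[(c)] not Lyapunov stable if $\delta_T<1$, and not asymptotically stable if $\delta_T=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a probability vector $\mu$, the entries of $\Lambda\mu$ add up to $e_A+e_B-c_A-c_B$. In case (a) the set $\{1,\dots,5\}$ is therefore not weakly growing, and we apply Lemma~\ref{lem:proper} and Theorem~\ref{th:general}(a).

In case (b) no probability vector satisfies $\Lambda\mu\le0$. As in the proof of Theorem~\ref{th:general}(b), some neighbourhood of $\Sigma$ then contains no forward trajectory with full support. This is an instance of the repelling criterion of \cite{H}.

Case (c) is the familiar behaviour of three species in cyclic competition \cite{HS,PR}. Let $J=\{1,2,3\}$. The inequality $\Lambda_J\mu>0$ means that
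\[
\mu_3/\mu_2>c_A/e_B,\qquad\mu_1/\mu_3>c_A/e_A,\qquad\mu_2/\mu_1>c_B/e_A,
\]
so $J$ is growing when $\delta_T<1$. If $\delta_T=1$, put $p=(e_A/c_A,\,c_B/e_A,\,1)$ and $h=(1,\,c_A/e_A,\,c_A^2/e_A^2)$. Then $p\Lambda_J=0$ and $h_i\lambda_{ij}+h_j\lambda_{ji}=0$ for $i,j\in J$. Hence $\prod_{i\in J}\big(u_i/(h\cdot u)\big)^{p_i}$ is a first integral of \eqref{eq:rep} on the triangle with vertices $\xi_1,\xi_2,\xi_3$. It vanishes exactly on the boundary, which is where this triangle meets $\cM$. So no trajectory inside the triangle converges to $\cM$, and Lemma~\ref{lem:simplex} shows that $\Sigma$ is not a.s.
\end{proof}

\section{Stability at resonance}\label{sec:resonance}

It remains to consider the hyperplane $c_A+c_B=e_A+e_B$, where the set of all five species is resonant. Throughout this section and the appendix we assume this equality and put
\[
d=c_A-e_A=e_B-c_B,\qquad y_i=-\ln u_i,\qquad L=\sum_iy_i .
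\]
The columns of $\Lambda$ now add up to zero, so along the interior trajectories of \eqref{eq:rep}
\begin{equation}\label{eq:L}
y_i'=q(u)-(\Lambda u)_i,\qquad L'=5q(u)=5d\,(Q_B-Q_A).
\end{equation}
Thus $L$ hardly changes near the nodes, while the connections $\xi_j\to\xi_{j+1}$ and $\xi_j\to\xi_{j+3}$ change it in opposite directions. Stability depends on which connections nearby trajectories can keep following. We also record the identity
\begin{equation}\label{eq:product}
c_Ac_B-e_Ae_B=d\,(e_B-c_A).
\end{equation}

\begin{proposition}\label{prop:unstable}
If $c_A+c_B=e_A+e_B$, $c_A>e_B$ and $c_A\ne e_A$, then $\Sigma$ is not Lyapunov stable.
\end{proposition}

The proof, in Appendix~\ref{app}, produces trajectories that drift away from $\Sigma$ along one of the two five-node cycles. For the opposite behaviour we need two quantities that arise in \cite{CFGL} in the study of the cycles with three and four nodes:
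\[
\theta_T=-\frac{c_A^2}{e_A^2}+\frac{c_B}{e_A}-\frac{c_A}{e_B},\qquad
\nu_T=-\frac{c_Ac_B}{e_A^2}+\frac{c_A^2}{e_Ae_B}+\frac{c_B}{e_B}.
\]
The proof below uses a limit in rescaled logarithmic coordinates, of the kind employed for replicator equations in \cite{ADP}.

\begin{proposition}\label{prop:stable}
If the parameters lie in the set $\cR$ of \eqref{eq:R} and satisfy $\theta_T<0$ and $\nu_T<0$, then $\Sigma$ is a.s.
\end{proposition}

\begin{proof}
Here $d>0$, and $\delta_T>1$ by \eqref{eq:product}. Suppose that $\Sigma$ is not a.s. By Lemma~\ref{lem:proper}, the set $I$ in Lemma~\ref{lem:core} is $\{1,\dots,5\}$. Projecting to the simplex, we obtain interior backward trajectories $u^k$ of \eqref{eq:rep} contained in $B_{\epsilon_k}(\cM)$, with $\epsilon_k\to0$. Since $\cM$ lies in the boundary of the simplex, the infimum of $L$ on $u^k$ tends to infinity with $k$.

\medskip\noindent
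{\em Step 1. There is $\eta>0$ such that, for all large $k$, we have $y_i+y_{i+1}\ge\eta L$ for every $i$ at every point of $u^k$.}

Suppose not. After passing to a subsequence, shifting time and permuting the coordinates cyclically, we have $(y^k_1(0)+y^k_2(0))/L_k\to0$, where $L_k=L(u^k(0))$. For $s\ge0$ define
\[
Y^k(s)=\frac{y^k(-L_ks)}{L_k},\qquad \sigma^k(s)=\frac1{L_k}\int_{-L_ks}^0u^k(t)\,dt .
\]
These functions are uniformly Lipschitz and bounded at $s=0$. Along a subsequence they converge locally uniformly to Lipschitz functions $Y$ and $\sigma$. By Lemma~\ref{lem:average}, $L_k^{-1}\int_{-L_ks}^0q(u^k)\to0$ for each $s$. Hence \eqref{eq:L} gives
\[
Y(s)=Y(0)+\Lambda\sigma(s)\ge0,\qquad\sum_iY_i(s)=1,\qquad Y_1(0)=Y_2(0)=0 .
\]
The $\sigma_i$ are non-decreasing, with $\sigma(0)=0$ and $\sum_i\sigma_i(s)=s$. Moreover, $\sigma_i$ is constant on any interval where $Y_i>0$, because $u^k_i(-L_ks)=\exp(-L_kY^k_i(s))$.

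Let $Z=\{i:Y_i(0)=0\}$, a proper subset of $\{1,\dots,5\}$. For small $s>0$ the support of $\sigma(s)$ lies in $Z$, and $(\Lambda\sigma(s))_i=Y_i(s)\ge0$ for $i\in Z$. By Lemma~\ref{lem:proper} this support is a single index $j$. Since $1,2\in Z$ we need $\lambda_{1j}\ge0$ and $\lambda_{2j}\ge0$, which forces $j=1$.

Consider the linear form $h(Y)=Y_4-\alpha Y_1-\beta Y_2$. Its values on columns $1$, $2$, $3$ and $5$ of $\Lambda$ are
\[
e_B-\beta e_A,\qquad\alpha c_A-c_B,\qquad e_A-\alpha e_B+\beta c_A,\qquad\beta c_B-c_A-\alpha e_A .
\]
For $\alpha=c_B/c_A$ and $\beta=e_B/e_A$ the first two vanish, and the last two equal $-\theta_Te_Ae_B/c_A>0$ and $-\nu_Te_Ae_B/c_A>0$. Increasing $\alpha$ and decreasing $\beta$ slightly, we make all four larger than some $\gamma>0$.

For small $s>0$ we now have $h(Y(s))\ge Y_4(0)+\gamma s>0$. As long as $h(Y)>0$ we have $Y_4>0$, so $\sigma_4$ is constant and $h(Y)$ increases at rate at least $\gamma$. Thus $h(Y(s))\to\infty$, although $Y$ is bounded. This proves Step 1.

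\medskip\noindent
{\em Step 2. Contradiction.}
Fix a large $k$ and let $L_*$ be the infimum of $L$ on $u^k$. By Step 1, $Q_A\le5\exp(-\eta L_*)$ on $u^k$. Choose $t_0\le0$ with $L(t_0)\le L_*+1/L_*$ and let $t_1=t_0-4L_*/c_A$.

The function $Q=Q_A+Q_B=\sum_{i<j}u_iu_j$ vanishes only at the vertices, and $|u'|$ is at most a constant multiple of $Q$. Near $\xi_j$ we have $y_{j-1}'\ge c_A/2$. So there is $\gamma_1>0$, independent of $k$, such that if $\int_{t_1}^{t_0}Q<\gamma_1$ then $u^k$ stays near a single vertex $\xi_j$, with $y'_{j-1}\ge c_A/2$, throughout $[t_1,t_0]$. This would give $y_{j-1}(t_0)\ge2L_*>L(t_0)$, which is impossible. Hence $\int_{t_1}^{t_0}Q\ge\gamma_1$ and, by \eqref{eq:L},
\[
L(t_0)-L(t_1)=5d\int_{t_1}^{t_0}(Q-2Q_A)\ge5d\Big(\gamma_1-\frac{40L_*}{c_A}\exp(-\eta L_*)\Big)>\frac1{L_*}
\]
if $k$ is large enough. Then $L(t_1)<L_*$, contrary to the definition of $L_*$.
\end{proof}

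Our results on the RSPLS network, on and off the hyperplane, combine as follows.

\begin{theorem}\label{th:iff}
For all positive parameter values outside $\cR$, and in particular whenever $e_B\le e_A$, the RSPLS network is asymptotically stable if and only if
\[
c_A+c_B>e_A+e_B\quad\text{and}\quad c_A^2c_B>e_A^2e_B .
\]
This equivalence fails on a non-empty relatively open subset of $\cR$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:RSPLS}, for the first statement we need only show that $\Sigma$ is not a.s.\ at the points of the hyperplane outside $\cR$. If $c_A=e_A$ then $\delta_T=1$. If $c_A<e_A$ and $c_A\le e_B$, then $\delta_T<1$ by \eqref{eq:product}. In both cases Theorem~\ref{th:RSPLS}(c) applies. The remaining points are those of Proposition~\ref{prop:unstable}.

The hypotheses of Proposition~\ref{prop:stable} hold at all points of the hyperplane near $(e_A,e_B,c_A,c_B)=(1,3,2,2)$, where $\theta_T=-8/3$ and $\nu_T=-2$. This gives the second statement.
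\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $e_A=1$ and $e_B=0.8$, the values used in \cite{CFGL,PR}, the network is a.s.\ exactly when $c_A+c_B>1.8$ and $c_A^2c_B>0.8$. Condition \eqref{eq:old} requires $c_A,c_B>1$, whereas either of these may be arbitrarily small if the other is large enough. The point $c_A=1.2$, $c_B=0.7$, at which a trajectory is seen in \cite{PR} to approach the network irregularly, belongs to the new region.

Theorem~\ref{th:general} leaves out only the clean axial networks that have a resonant set and no growing set. Section~\ref{sec:resonance} shows that both stability and instability occur among them. For the symmetric RSPLS model, the only parameters we have not classified are those in $\cR$ with $\theta_T\ge0$ or $\nu_T\ge0$, a set of codimension one.

The restriction to axial nodes matters in our proof of necessity, which needs one node for each species so that the matrices $\Lambda_J$ are square. We make no claim about networks with nodes off the axes.

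\appendix

\section{Proof of Proposition~\ref{prop:unstable}}\label{app}

The hypotheses imply $c_B<e_A$. If $c_A>e_A$ we follow the cycle $\xi_j\to\xi_{j+1}$, and if $c_A<e_A$ the cycle $\xi_j\to\xi_{j+3}$. Relabel the species as $0,\dots,4$ in the order of the chosen cycle. The eigenvalues at $\xi_0$ in the directions $1,2,3,4$ are then $e,\alpha,\beta,-c$, where
\[
(e,\alpha,\beta,c)=(e_A,-c_B,e_B,c_A)\qquad\text{or}\qquad(e,\alpha,\beta,c)=(e_B,e_A,-c_A,c_B),
\]
respectively. In both cases $e+\alpha+\beta=c$, $c>e$ and $c>\beta$.

\subsection{The transition matrix}

Up to the order of the coordinates, the basic transition matrix of the cycle in \cite{CFGL,PR} is
\[
M=\begin{bmatrix}-\alpha/e&1&0\\-\beta/e&0&1\\c/e&0&0\end{bmatrix}.
\]
It fixes the positive vector $w^*=(e,c-\beta,c)^{\rm T}$ and preserves the sum of the coordinates. Its characteristic polynomial on the invariant plane $E=\{w_1+w_2+w_3=0\}$ is
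\[
P(z)=z^2+(1+\alpha/e)z+c/e .
\]
Since $c/e>1$, no non-real root has modulus one. Also, $c_B<e_A$ gives $eP(1)=2e+\alpha+c>0$ and $eP(-1)=c-\alpha\ne0$ in both cases. Thus $M$ is hyperbolic on $E$. We write $\R^3=\R w^*\oplus E^s\oplus E^u$, with projections $\pi^s$ and $\pi^u$ onto the stable and unstable subspaces.

\subsection{The return map}

In the interior of the simplex let $w_i=\ln(u_0/u_i)$, $i=1,\dots,4$. We use $w=(w_1,w_2,w_3)\in\R^3$ as coordinates on the section $H=\{w_4=0\}$.

\begin{lemma}\label{lem:return}
There are $C,\gamma>0$ with the following property. For every $R>0$ there are $s_0>0$ and a continuous map $g$ from
\[
\cT=\{sw^*+v:\ s\ge s_0,\ v\in E,\ |v|\le R\}
\]
to $\R^3$ such that $|g|\le C$ and $g_1+g_2+g_3\le-\gamma$, and the forward trajectory of each $w\in\cT\subset H$ passes through a cyclic permutation of the point $Mw+g(w)\in H$.
\end{lemma}

\begin{proof}
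Start at $w=sw^*+v$. Let $2\eta=\min\{e,c-\beta\}$ and $\varepsilon=\exp(-\eta s)$. Below, $s$ is large in terms of $R$, and the constants implicit in $O(\cdot)$ depend on neither $s$ nor $R$. Let $T$ be the first time at which
\[
w_1=0,\qquad\text{or}\qquad\min\{w_2,w_3,w_1+w_4\}=\eta s,\qquad\text{or}\qquad t=2s .
\]
On $[0,T]$ the quantities $u_2$, $u_3$ and $u_1u_4$ are at most $\varepsilon$. Hence
\begin{align*}
q&=(e-c)u_0(u_1+u_4)+O(\varepsilon),\\
u_1'&=u_0u_1\big(e(1-u_1)+cu_1\big)+O(\varepsilon),\\
u_4'&=-u_0u_4\big(c(1-u_4)+eu_4\big)+O(\varepsilon).
\end{align*}
Since $u_4(0)\le1/2$, we get $u_4\le1/2+O(s\varepsilon)$. Together with $u_1\le u_0$ this gives $u_0\ge1/5$. Integrating the last two equations yields $\int_0^T(u_1+u_4)=O(1)$, and so $\int_0^T(1-u_0)=O(1)$.

The derivative of $(w_1,\dots,w_4)$ is $\omega+O(1-u_0)$, where $\omega=(-e,-\alpha,-\beta,c)$. Therefore
\begin{equation}\label{eq:linear}
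w_i(t)=w_i(0)+t\omega_i+O(1),\qquad0\le t\le T .
\end{equation}
In particular $T\le s+R/e+O(1)$, because $w_1(T)\ge0$. On the segment $s(w^*,0)+t\omega$, $0\le t\le s$, the triple $(w_2,w_3,w_1+w_4)$ moves from $s(c-\beta,c,e)$ to $s(e,c-\beta,c)$, so its entries are at least $2\eta s$. By \eqref{eq:linear}, for large $s$ only the first of the three stopping conditions can occur. Thus $w_1(T)=0$ and $T=w_1(0)/e+O(1)$.

At time $T$ we have $u_0=u_1=1/2+O(\varepsilon)$ and $w_1'=-(e+c)/2+O(\varepsilon)<0$, so $T$ depends continuously on $w$. After the indices are shifted by one, $u(T)$ is the point of $H$ with coordinates $(w_2(T),w_3(T),w_4(T))$. By \eqref{eq:linear} this equals $Mw+g(w)$, with $g$ continuous and $g=O(1)$.

Finally, $L=w_1+\dots+w_4-5\ln u_0$, and $u_0=1/2+O(\varepsilon)$ at both $t=0$ and $t=T$. Hence, by \eqref{eq:L},
\[
g_1+g_2+g_3=L(T)-L(0)+O(\varepsilon)=-5(c-e)\int_0^Tu_0(u_1+u_4)+O(s\varepsilon).
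\]
Since $u_1'\le cu_0u_1+O(\varepsilon)$ and $u_1$ goes from $O(\varepsilon)$ to $1/2+O(\varepsilon)$, the integral is at least $1/(2c)-O(s\varepsilon)$. We may therefore take $\gamma=(c-e)/c$.
\end{proof}

\subsection{Trajectories that leave the network}

Apply Lemma~\ref{lem:return} with
\[
R=C\Big(\sum_{k\ge0}\|M^k\pi^s\|+\sum_{k\ge1}\|M^{-k}\pi^u\|\Big).
\]
Extend $g$ to $\R^3$ by composing it with the nearest-point projection onto the closed convex set $\cT$, and let $F(w)=Mw+g(w)$. Each application of $F$ lowers the coefficient of $w^*$ by an amount between two positive constants. Given $S>s_0$, choose $N$ so that $N$ iterations lower it by more than $S-s_0$.

For $v\in E^u$ put $w^k=F^k(Sw^*+v)$. The map
\[
v\longmapsto-\sum_{k=0}^{N-1}M^{-k-1}\pi^ug(w^k)
\]
from $E^u$ to itself is continuous and bounded, so it has a fixed point by Brouwer's theorem. For this $v$ and $0\le n\le N$,
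\[
\pi^uw^n=-\sum_{k=n}^{N-1}M^{n-k-1}\pi^ug(w^k),\qquad\pi^sw^n=\sum_{k=0}^{n-1}M^{n-k-1}\pi^sg(w^k).
\]
Thus the component of $w^n$ in $E$ has norm at most $R$.

Let $n\le N$ be the first index at which the coefficient of $w^*$ falls below $s_0$. Then $w^0,\dots,w^{n-1}\in\cT$, so the trajectory of \eqref{eq:rep} through $w^0$ passes through a cyclic permutation of $w^n$. The point $w^n$ lies in a bounded subset of $\R^3$ independent of $S$. Hence the trajectory meets a fixed compact subset of the interior of the simplex, which is at positive distance from $\cM$. As $S\to\infty$, its initial point tends to $(\xi_4+\xi_0)/2\in\cM$. So $\cM$ is not Lyapunov stable and, by Lemma~\ref{lem:simplex}, neither is $\Sigma$. \qed

\end{document}
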